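\documentclass[a4paper,11pt]{amsart}

\usepackage{mathpazo}
\usepackage{amssymb}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\bcd}{bcd}
\DeclareMathOperator{\Homeo}{Homeo}

\title[Direct powers and bounded cohomology]{A note on direct powers and the\\
  bounded cohomology of mitotic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of L\"oh's theorem that mitotic groups have
  trivial bounded cohomology. It rests on a general observation: if all
  direct powers of a group are acyclic, then the group has trivial
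  bounded cohomology. No norm estimates are needed. The same proof
  covers all binate groups.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The bounded cohomology~$H^*_b(G;\R)$ of a discrete group~$G$ is
obtained from the bar complex by admitting only bounded
cochains~\cite{vbc}. The supremum of the degrees in which it is
non-zero is the \emph{bounded-cohomological dimension}~$\bcd G$. Thus,
$\bcd G = 0$ means that $H^n_b(G;\R) \cong 0$ for all~$n \in \N_{>0}$.
Amenable groups have this property~\cite{vbc}. This note is concerned
with a source of non-amenable examples.

\subsection*{Groups with small bounded cohomology}

The group~$\Homeo_K(\R^n)$ of compactly supported homeomorphisms
of~$\R^n$ is acyclic by a theorem of Mather~\cite{mather}, and it has
trivial bounded cohomology by a theorem of Matsumoto and
Morita~\cite{mm}. The mitotic groups of Baumslag, Dyer, and
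Heller~\cite{bdh} (Definition~\ref{def:mitotic}) are an algebraic
counterpart: they are acyclic, and every group embeds functorially
into one of them. We will give a new proof of the following result of
L\"oh~\cite[Theorem~1.2]{loeh}:

\begin{thm}[bounded cohomology of mitotic groups]\label{thm:main}
  Every mitotic group~$M$ satisfies $\bcd M = 0$.
\end{thm}

L\"oh's proof follows the method of Matsumoto and Morita. In addition
to acyclicity, it requires the uniform boundary condition, a linear
bound for fillings of boundaries. This bound is obtained by going
through the proof of acyclicity a second time, on the chain level and
along towers of mitoses, with normed versions of the K\"unneth
argument and of the conjugation
argument~\cite[Proposition~4.6, Appendix~A]{loeh}. Fournier-Facio,
L\"oh, and Moraschini~\cite{flm} extended the theorem to binate groups
by the same method. Under different displacement hypotheses,
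Monod~\cite{monod} and Campagnolo, Fournier-Facio, Lodha, and
Moraschini~\cite{cflm} proved vanishing for all separable dual
coefficients, by way of the bounded cohomology of wreath products.

\subsection*{Groups with acyclic powers}

We avoid the normed argument altogether by applying ordinary
acyclicity to a larger group. For a group~$G$ and a set~$X$, the
\emph{power}~$G^X$ is the group of all maps~$X \longrightarrow G$ under
pointwise multiplication. We call~$G$ \emph{$\R$-acyclic} if
$H_n(G;\R) \cong 0$ for all~$n \in \N_{>0}$.

\begin{prop}[power criterion]\label{prop:criterion}
  Let $G$ be a group such that $G^X$ is $\R$-acyclic for every
  set~$X$. Then $\bcd G = 0$.
\end{prop}

The point is that all $n$-simplices of~$G$ together form a
\emph{single} $n$-simplex of the power~$G^{X}$ with~$X = G^n$. Filling
one cycle in this power therefore defines a contracting homotopy on
all $n$-simplices of~$G$ at once, and this homotopy is bounded because
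a chain is a finite sum.

Theorem~\ref{thm:main} follows, since powers of mitotic groups are
mitotic and hence acyclic. We include the proof of $\R$-acyclicity, so
that the only results used without proof are two textbook facts on
ordinary group homology (Section~\ref{subsec:bar}).

\begin{exa}
  Finite powers do not suffice in Proposition~\ref{prop:criterion}.
  Higman's group is acyclic, and so are its finite powers, but its
  second bounded cohomology is non-zero~\cite[Section~1]{loeh}.
\end{exa}

The induction that proves Proposition~\ref{prop:criterion} is the
method of acyclic models of Eilenberg and Mac\,Lane~\cite{em}, applied
to the functor~$X \longmapsto C_*(G^X;\R)$. It is well known that this
method produces bounded homotopies, for instance in the
Eilenberg--Zilber theorem~\cite{bouarich,cha,loeh}. Cha~\cite{cha}
also constructed uniformly bounded partial null-homotopies for
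iterated mitoses, by a quantitative version of the argument of
Baumslag, Dyer, and Heller. Beke~\cite{beke} related the homology of
ultraproducts to filling inequalities in the bar complex. The
stability of binate groups under direct products is due to Sankaran
and Varadarajan (see~\cite[Example~3.8]{flm}). What appears to be new
here is the use of the powers of~$G$ as models, and the resulting
reduction of Theorem~\ref{thm:main} to ordinary acyclicity.

\subsection*{Organisation of this article}

Section~\ref{sec:prelim} fixes the notation.
Proposition~\ref{prop:criterion} is proved in
Section~\ref{sec:powers}, and Theorem~\ref{thm:main} in
Section~\ref{sec:small}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bounded cohomology and group homology}\label{sec:prelim}

We describe the usual (co)chain complexes in terms of formal sums of
maps.

\subsection{Formal sums of maps}

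For sets $X$ and~$Y$, let $\R[X,Y]$ be the real vector space whose
basis is the set of all maps~$X \longrightarrow Y$. Composition of
maps extends bilinearly to an associative composition of such formal
sums.

Let $\ell^\infty(Y)$ be the space of bounded
functions~$Y \longrightarrow \R$. A finite linear combination of
bounded functions is bounded, so
every~$u = \sum_{j=1}^m a_j \cdot \varphi_j \in \R[X,Y]$ induces a
linear map
\[ u^* \colon \ell^\infty(Y) \longrightarrow \ell^\infty(X),
   \qquad
   f \longmapsto \sum_{j=1}^m a_j \cdot (f \circ \varphi_j).
\]
The map~$u^*$ depends linearly on~$u$, and
$(u \circ v)^* = v^* \circ u^*$.

\subsection{The bar complex}\label{subsec:bar}

Let $G$ be a group and let $n \in \N_{>0}$. The face
maps~$\varepsilon_0, \dots, \varepsilon_n \colon G^n \longrightarrow G^{n-1}$
are given by
\[ \varepsilon_j(g_1, \dots, g_n) :=
   \begin{cases}
     (g_2, \dots, g_n) & \text{if $j = 0$}\\
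     (g_1, \dots, g_j \cdot g_{j+1}, \dots, g_n) & \text{if $0 < j < n$}\\
     (g_1, \dots, g_{n-1}) & \text{if $j = n$,}
   \end{cases}
\]
and we set
\[ \partial_n := \sum_{j=0}^n (-1)^j \cdot \varepsilon_j \in \R[G^n,G^{n-1}].
\]
The
identities~$\varepsilon_i \circ \varepsilon_j = \varepsilon_{j-1} \circ \varepsilon_i$
for~$i<j$ show that $\partial_n \circ \partial_{n+1} = 0$ as a formal
sum. Moreover, $\partial_1 = 0$, because $G^0$ is a single point.

\begin{defi}[group homology, bounded cohomology]
  The \emph{bar complex}~$C_*(G;\R)$ has the basis~$G^n$ in degree~$n$
  and the boundary operator induced by~$\partial_n$; its homology
  is~$H_*(G;\R)$. The \emph{bounded cohomology}~$H^*_b(G;\R)$ is the
  cohomology of the complex with coboundary
  operators~$\partial_{n+1}^* \colon \ell^\infty(G^n) \longrightarrow \ell^\infty(G^{n+1})$.
\end{defi}

In Section~\ref{sec:small}, we will use the following standard
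facts~\cite[Sections~II.6 and~V.2]{brown}:
\begin{itemize}
  \item Inner automorphisms of~$G$ induce the identity on~$H_*(G;\R)$.
  \item \emph{K\"unneth theorem.} The cross-product is an isomorphism
    \[ \bigoplus_{p+q=n} H_p(G;\R) \otimes_\R H_q(G;\R)
       \longrightarrow H_n(G \times G;\R).
    \]
    On the summands with $q = 0$ and~$p = 0$, it is induced by the
    inclusions~$i_1, i_2 \colon G \longrightarrow G \times G$ of the
    first and second factor, respectively.
\end{itemize}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Groups with acyclic powers}\label{sec:powers}

We prove the power criterion by contracting the bar complex with
formal sums of maps.

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
  Let $X$ be a set. An $n$-tuple of elements of~$G^X$ is the same as a
  map~$X \longrightarrow G^n$. Since multiplication in~$G^X$ is
  pointwise, the face maps of~$G^X$ are given by composition with the
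  face maps of~$G$. Hence,
  \[ C_n(G^X;\R) = \R[X,G^n],
  \]
  with boundary operator~$z \longmapsto \partial_n \circ z$. The
  hypothesis thus says, for all sets~$X$ and all~$n \in \N_{>0}$:
  \begin{itemize}
    \item[$(*)$] If $z \in \R[X,G^n]$ and $\partial_n \circ z = 0$,
      then there exists~$h \in \R[X,G^{n+1}]$
      with~$\partial_{n+1} \circ h = z$.
  \end{itemize}

  Starting from~$h_0 := 0$, we inductively
  construct~$h_n \in \R[G^n,G^{n+1}]$ with
  \begin{equation}\label{eq:homotopy}
    \partial_{n+1} \circ h_n + h_{n-1} \circ \partial_n = \id_{G^n}
    \qquad\text{for all~$n \in \N_{>0}$.}
  \end{equation}
  Given $h_0, \dots, h_{n-1}$, let
  $z := \id_{G^n} - h_{n-1} \circ \partial_n \in \R[G^n,G^n]$. Then
  $\partial_n \circ z = 0$. Indeed, for~$n = 1$ we
  have~$\partial_1 = 0$, and for~$n \geq 2$
  Equation~\eqref{eq:homotopy} in degree~$n-1$ gives
  \[ \partial_n \circ z
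     = (\id_{G^{n-1}} - \partial_n \circ h_{n-1}) \circ \partial_n
     = h_{n-2} \circ \partial_{n-1} \circ \partial_n
     = 0.
  \]
  So $(*)$, applied to~$X = G^n$, provides the required~$h_n$.

  Now let $n \in \N_{>0}$ and let $f \in \ell^\infty(G^n)$
  with~$\partial_{n+1}^* f = 0$. By Equation~\eqref{eq:homotopy},
  \[ f = h_n^* (\partial_{n+1}^* f) + \partial_n^* (h_{n-1}^* f)
       = \partial_n^* (h_{n-1}^* f).
  \]
  Thus $f$ is the coboundary
  of~$h_{n-1}^* f \in \ell^\infty(G^{n-1})$, and so
  $H^n_b(G;\R) \cong 0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Groups with small bounded cohomology}\label{sec:small}

It remains to check that mitotic groups satisfy the hypothesis of the
power criterion.

\subsection{Mitotic groups}

We write~$g^s := \gamma_s(g) := s \cdot g \cdot s^{-1}$.

\begin{defi}[mitotic group~\protect{\cite[Section~4]{bdh}}]\label{def:mitotic}
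  A group~$M$ is \emph{mitotic} if every finitely generated
  subgroup~$H \subset M$ has \emph{witnesses}~$s,d \in M$, i.e.,
  elements with
  \[ g^d = g \cdot g^s
     \quad\text{and}\quad
     [g', g^s] = 1
     \qquad\text{for all~$g,g' \in H$.}
  \]
\end{defi}

In the terminology of~\cite{bdh,loeh}, these relations say that the
subgroup generated by~$H \cup \{s,d\}$ is a mitosis of~$H$.

\begin{lem}[powers of mitotic groups]\label{lem:powers}
  If $M$ is a mitotic group and $X$ is a set, then $M^X$ is mitotic.
\end{lem}
\begin{proof}
  Let $H \subset M^X$ be a finitely generated subgroup. For
  each~$x \in X$, the subgroup~$H_x := \{ g(x) \mid g \in H\}$ of~$M$
  is a quotient of~$H$ and hence finitely generated; we choose
  witnesses~$s(x), d(x) \in M$ for~$H_x$. The resulting
  elements~$s,d \in M^X$ are witnesses for~$H$, because both relations
  hold in every coordinate.
\end{proof}

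The next lemma is the real case of the acyclicity theorem of Baumslag,
Dyer, and Heller~\cite[Theorem~4.2]{bdh}, and the proof is a condensed
form of theirs.

\begin{lem}[homology of mitotic groups]\label{lem:acyclic}
  Every mitotic group~$M$ is $\R$-acyclic.
\end{lem}
\begin{proof}
  Let $n \in \N_{>0}$, assume inductively that $H_k(M;\R) \cong 0$
  for~$0 < k < n$, and let $\alpha = [z] \in H_n(M;\R)$. Let
  $\Delta \colon M \longrightarrow M \times M$ be the diagonal. By the
  K\"unneth theorem,
  $\Delta_* \alpha = i_{1*} \alpha_1 + i_{2*} \alpha_2$ for
  some~$\alpha_1, \alpha_2 \in H_n(M;\R)$. Projecting onto the two
  factors shows that $\alpha_1 = \alpha = \alpha_2$. Hence, there is a
  chain~$c \in C_{n+1}(M \times M;\R)$ with
  \begin{equation}\label{eq:diagonal}
    \Delta_* z = i_{1*} z + i_{2*} z + \partial_{n+1} c.
  \end{equation}
  The finitely many elements of~$M$ that occur in $z$ and~$c$ generate
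  a subgroup~$H$, and Equation~\eqref{eq:diagonal} holds
  in~$C_*(H \times H;\R)$. Let $s,d \in M$ be witnesses for~$H$. Then
  \[ \mu \colon H \times H \longrightarrow M,
     \qquad (g',g) \longmapsto g' \cdot g^s
  \]
  is a homomorphism, and on~$H$ we have $\mu \circ \Delta = \gamma_d$,
  $\mu \circ i_1 = \id$, and $\mu \circ i_2 = \gamma_s$.
  Applying~$\mu_*$ to Equation~\eqref{eq:diagonal} therefore gives
  \[ \gamma_{d*} \alpha = \alpha + \gamma_{s*} \alpha \in H_n(M;\R).
  \]
  Since $\gamma_d$ and~$\gamma_s$ are inner, this reads
  $\alpha = \alpha + \alpha$. So $\alpha = 0$.
\end{proof}

\subsection{Bounded cohomology of mitotic groups}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Every power of~$M$ is mitotic (Lemma~\ref{lem:powers}) and thus
  $\R$-acyclic (Lemma~\ref{lem:acyclic}).
  Proposition~\ref{prop:criterion} yields $\bcd M = 0$.
\end{proof}

\begin{rem}[binate groups]
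  A group~$M$ is \emph{binate}, or
  \emph{pseudo-mitotic}~\cite{berrick,varadarajan}, if for every
  finitely generated subgroup~$H \subset M$ there are a
  homomorphism~$\psi \colon H \longrightarrow M$ and an
  element~$t \in M$ with
  \[ \psi(g)^t = g \cdot \psi(g)
     \quad\text{and}\quad
     [g', \psi(g)] = 1
     \qquad\text{for all~$g,g' \in H$.}
  \]
  Both lemmas hold for binate groups. In Lemma~\ref{lem:powers}, one
  chooses $\psi_x$ and~$t(x)$ for each~$H_x$ and
  sets~$\psi(g)(x) := \psi_x(g(x))$. In Lemma~\ref{lem:acyclic}, one
  takes~$\mu(g',g) := g' \cdot \psi(g)$ and obtains
  $\gamma_{t*} [\psi_* z] = \alpha + [\psi_* z]$, so again
  $\alpha = 0$. Hence, Proposition~\ref{prop:criterion} also proves
  that $\bcd M = 0$ for all binate groups~$M$~\cite[Theorem~1.3]{flm}.
  As $\Homeo_K(\R^n)$ is binate~\cite[Theorem~2.2]{varadarajan}, this
  includes the theorem of Matsumoto and Morita.
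\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
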